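\documentclass[12pt]{amsart}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[cm]{fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{problem}{Problem}
\theoremstyle{remark}
\newtheorem{example}{Example}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\id}{\varepsilon}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}

\title{Latin squares of every order close to the van Rees bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kinyon and Wanless proved that a latin square of order $n$ attains van Rees'
bound of $n^2(n-1)/18$ subsquares of order $3$ exactly when all its loop
isotopes have exponent $3$, and that this forces $n\equiv3\bmod6$. We extend
their characterisation to an inequality, with optimal coefficients, that holds
for every latin square. We then show that a proportion $97/108-o(1)$ of the
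bound can be attained in \emph{every} order. The best proportion previously
known was $2/3-o(1)$.

We also (1) answer two questions of Kinyon and Wanless by means of a loop of
order $81$, (2) prove van Rees' conjecture for loops with $3$-solvable left
multiplication group and (3) show that, for each prime $p$, a proportion
$1-p^{-2}-o(1)$ of the corresponding bound for cyclic subsquares of order $p$
can be attained in every order.
\end{abstract}

\maketitle

\section{Introduction}

We pass freely between latin squares \cite{DK} and quasigroups \cite{Bruck},
all of them finite. A latin square is regarded as a set of \emph{entries}
(row, column, symbol), and a \emph{subsquare} is a subarray that is latin in
its own right. Let $L$ be the Cayley table of a quasigroup $Q$ of order
$n\ge2$, and write $L_x(y)=xy$ and $R_x(y)=yx$. For $a,b\in Q$, the operation
$x\circ y=R_a^{-1}(x)\cdot L_b^{-1}(y)$ defines a loop $Q_{a,b}$ with neutral
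element $\id=ba$. Up to isomorphism, these are all the loop isotopes of $Q$.
A loop has \emph{exponent $3$} if it satisfies $x\cdot xx=xx\cdot x=\id$.

Let $N(L)$ be the number of subsquares of order $3$ in $L$. Van Rees
\cite{vR} proved that $N(L)\le n^2(n-1)/18$ and conjectured that equality
requires $n$ to be a power of $3$. The main theorem of Kinyon and Wanless
\cite{KW} lists seven equivalent forms of equality. One is that every loop
isotope has exponent $3$, and such loops are called \emph{van Rees loops}.
Another is that $L_x^{-1}L_y$ and $R_x^{-1}R_y$ have order $3$ whenever
$x\ne y$. They deduced that equality forces $n\equiv3\bmod6$.

To treat squares for which equality fails, define the \emph{defect}
\[
\delta(L)=1-\frac{18N(L)}{n^2(n-1)}.
\]
Among the $n^2(n-1)$ triples $(x,y,z)\in Q^3$ with $x\neq y$, let
$\delta_r(L)$ be the proportion with $(L_x^{-1}L_y)^3(z)\ne z$, and let
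$\delta_c(L)$ be the proportion with $(R_x^{-1}R_y)^3(z)\ne z$. We prove:

\begin{theorem}\label{t:main}\mbox{}
\begin{enumerate}
\item\label{i:ineq} Every latin square of order at least $2$ satisfies
\[
\max\{\delta_r,\delta_c\}\le\delta\le\delta_r+\delta_c.
\]
\item\label{i:sharp} No coefficient in these inequalities can be improved.
There are loops of exponent $3$ with $\delta_r=0$ and with $\delta=\delta_c$
arbitrarily close to $1$.
\item\label{i:all} For every $n$ there is a latin square $L$ of order $n$ with
\[
N(L)\ge\frac{97}{1944}\,n^3-O(n^{27/11}),\qquad\text{that is,}\qquad
\delta(L)\le\frac{11}{108}+O(n^{-6/11}).
\]
\end{enumerate}
\end{theorem}

Conditions (1), (2), (3) and (7) of \cite[Theorem~1]{KW} are ways of saying
that $\delta=0$, while conditions (4), (5) and (6) are ways of saying that
$\delta_r=\delta_c=0$. That theorem is therefore the case of zero defect in
part~(\ref{i:ineq}). Part~(\ref{i:all}) shows that each of its conditions can
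be met with more than $89\%$ success in all large orders, including those in
which it cannot be met exactly.

Lower bounds of this kind were proposed as a topic in \cite{KW}. The closest
earlier result, and the best that we know, is due to Browning, Cameron and
Wanless \cite{BCW}. They proved that every order has a latin square with
$N(L)\ge n^3/27-O(n^{5/2})$, which corresponds to defect $1/3+o(1)$. Groups
cannot give part~(\ref{i:all}). Laffey \cite{Laf} showed that in a nontrivial
finite group that is not a $3$-group, at most three quarters of the elements
satisfy $x^3=1$, so the table of such a group has defect at least $1/4$.
We have not been able to decide whether $11/108$ can be replaced by $0$, and we
do not settle van Rees' conjecture.

Parts (\ref{i:ineq}) and (\ref{i:all}) of Theorem~\ref{t:main} are proved in
\S\ref{s:proof}. Part (\ref{i:sharp}) is proved in \S\ref{s:non}, using an
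example that also answers the first two problems posed in \cite{KW}. In
\S\ref{s:vR} we prove van Rees' conjecture under a solvability hypothesis
(Theorem~\ref{t:solv}). In \S\ref{s:primes} we consider cyclic subsquares of
any prime order (Theorem~\ref{t:primes}).

\section{Proof of the Main Theorem}\label{s:proof}

For an abelian group $V$, let $T(V)$ be the latin square
$\{(x,y,z)\in V^3:x+y+z=0\}$. The facts in our first lemma are standard.

\begin{lemma}\label{l:basic}\mbox{}
\begin{enumerate}
\item If two subsquares share an entry, their common entries form a subsquare.
\item In the table of a loop, the subsquares through the cell $(\id,\id)$ are
precisely the tables of the subloops.
\item The subsquares of $T(V)$ are those with rows $x+U$, columns $y+U$ and
symbols $z+U$, where $U$ is a subgroup and $x+y+z=0$.
\end{enumerate}
\end{lemma}

Call a subsquare of prime order $p$ \emph{cyclic} if it is isotopic to
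$T(\Z_p)$. Every subsquare of order $3$ is cyclic. By Lemma~\ref{l:basic},
two entries in a row lie in at most one cyclic subsquare of order $p$. Hence
\begin{equation}\label{e:cell}
\text{each entry lies in at most $(n-1)/(p-1)$ cyclic subsquares of order $p$.}
\end{equation}

Part~(\ref{i:ineq}) of the theorem comes from an inequality that holds in each
loop isotope separately.

\begin{lemma}\label{l:loop}
In a loop of order $n$, let $A=\{x\ne\id:x\cdot xx=\id\}$ and
$B=\{x\ne\id:xx\cdot x=\id\}$. Let $S$ be the set of nonidentity elements that
lie in a subloop of order $3$. Then $S\subseteq A\cap B$ and
\[
|A|+|B|-|S|\le n-1.
\]
\end{lemma}

\begin{proof}
The inclusion is clear. Suppose $x\in(A\cap B)\setminus S$ and put $y=xx$.
Then $xy=yx=\id$ and $y\notin\{\id,x\}$. We have $yy\ne x$, since otherwise
$\{\id,x,y\}$ would be a subloop. By cancellation, $y\cdot yy\ne yx=\id$ and
$yy\cdot y\ne xy=\id$. Thus $y$ is a nonidentity element outside $A\cup B$.
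The map $x\mapsto y$ is injective because $xy=\id$. Therefore
$|A\cap B|-|S|\le n-1-|A\cup B|$, which is the stated inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}(\ref{i:ineq})]
We sum Lemma~\ref{l:loop} over the $n^2$ loops $Q_{a,b}$. In $Q_{a,b}$, left
translation by $x$ is $L_{x'}L_b^{-1}$, where $x'=R_a^{-1}(x)$, and
$\id=L_b(a)$. So $x\in A$ if and only if $x'\ne b$ and
$(L_b^{-1}L_{x'})^3(a)=a$. It follows that
\[
\sum_{a,b}|A|=(1-\delta_r)\,n^2(n-1),\qquad\text{and symmetrically}\qquad
\sum_{a,b}|B|=(1-\delta_c)\,n^2(n-1).
\]
The subloops of order $3$ in $Q_{a,b}$ correspond to the subsquares of order
$3$ through the cell $(b,a)$ of $L$, and any two of them meet only in $\id$.
Each subsquare has nine cells, so
\[
\sum_{a,b}|S|=18N(L)=(1-\delta)\,n^2(n-1).
\]
The inclusion $S\subseteq A\cap B$ now gives
$\delta\ge\max\{\delta_r,\delta_c\}$. The inequality in Lemma~\ref{l:loop}
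gives $(1-\delta_r)+(1-\delta_c)-(1-\delta)\le1$, as required.
\end{proof}

For part~(\ref{i:all}) we use the familiar affine extensions of a quasigroup.
Let $K$ be a commutative ring and $M$ a $K$-module of finite order $m$. Assign
to each entry $(x,y,z)$ of $T(V)$ a triple $(\alpha,\beta,\gamma)$ of units of
$K$, called its \emph{coefficients}. The triples
\[
\big((x,a),(y,b),(z,c)\big)\qquad\text{with}\qquad x+y+z=0,\quad
\alpha a+\beta b+\gamma c=0
\]
form a latin square on $V\times M$, which we call an \emph{extension} of
$T(V)$ by $M$.

A \emph{lift} of a subsquare $\Sigma$ of $T(V)$ assigns an element of $M$ to
each row, each column and each symbol of $\Sigma$, in such a way that
$\alpha a+\beta b+\gamma c=0$ holds at every entry of $\Sigma$. A lift is a
subsquare of the extension, isotopic to $\Sigma$. Different lifts, of the same
or of different subsquares, give different subsquares.

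To reach all orders we use prolongation, a classical construction
(see \cite{DK}).

\begin{lemma}\label{l:prolong}
Suppose that $m$ is odd and that $T(V)$ has a transversal. Let $L$ be an
extension of $T(V)$ by $M$ that has order $n$ and has $C$ cyclic subsquares of
prime order $p$. For $0\le t\le m$ there is a latin square of order $n+t$ with
at least $C-tn^2$ cyclic subsquares of order $p$.
\end{lemma}

\begin{proof}
Fix a transversal of $T(V)$. For $g\in M$, take all entries of $L$ that lie
over this transversal and satisfy $\beta b-\alpha a=g$. They satisfy
$\gamma c=-2\alpha a-g$. As $m$ is odd, they form a transversal of $L$. This
gives $m$ disjoint transversals, from which we select $T_1,\dots,T_t$.

Adjoin rows, columns and symbols $\infty_1,\dots,\infty_t$. Replace each
$(r,c,s)\in T_i$ by $(\infty_i,c,s)$, $(r,\infty_i,s)$ and $(r,c,\infty_i)$.
Then fill the new $t\times t$ corner with a latin square on the new symbols.
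The result is a latin square. Only $tn$ entries of $L$ were removed, so by
\eqref{e:cell} at most $tn^2$ of the subsquares being counted were lost.
\end{proof}

For the rest of this section $K=\Z[\omega]$, where $1+\omega+\omega^2=0$.

\begin{lemma}\label{l:system}
Let $\theta\in\{\omega,\omega^2\}$. The system
\begin{equation}\label{e:system}
a_i+b_j+c_k=0\quad(\{i,j,k\}=\F_3),\qquad\qquad
a_i+\theta b_i+\theta^2c_i=0\quad(i\in\F_3)
\end{equation}
has at least $m^3$ solutions in $M$.
\end{lemma}

\begin{proof}
Choose $a_0,a_1,v\in M$ freely, and put
\[
a_2=(\theta^2-1)v-a_0-a_1,\qquad b_i=a_i+v,\qquad c_i=a_i-\theta^2v.
\]
For distinct $i,j,k$ we get $a_i+b_j+c_k=a_0+a_1+a_2+(1-\theta^2)v=0$. Also
$a_i+\theta b_i+\theta^2c_i=(1+\theta+\theta^2)a_i+(\theta-\theta^4)v=0$.
The solution determines $a_0$, $a_1$ and $v=b_0-a_0$.
\end{proof}

Most of our coefficients come from the Hesse configuration, the classical
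embedding of the affine plane $P=\F_3^2$ in the complex projective plane. Let
$e_0,e_1,e_2$ be the standard basis of $K^3$, with subscripts modulo $3$, and
define
\[
h_{(i,s)}=e_{i+1}-\omega^se_{i+2}\qquad\text{for }(i,s)\in P.
\]
A line of $P$ either has constant first coordinate, or has the form
$\{(0,s_0),(1,s_1),(2,s_2)\}$ with $s_0+s_1+s_2=0$. In these two cases we
have, respectively,
\[
h_{(i,0)}+\omega h_{(i,1)}+\omega^2h_{(i,2)}=0,\qquad
h_{(0,s_0)}+\omega^{s_0}h_{(1,s_1)}+\omega^{s_0+s_1}h_{(2,s_2)}=0.
\]
So for each line $\ell$ we can fix powers $\lambda_\ell(p)$ of $\omega$, one
for each $p\in\ell$, such that
\begin{equation}\label{e:hesse}
\sum_{p\in\ell}\lambda_\ell(p)\,h_p=0.
\end{equation}

Let $W$ be an elementary abelian group of order $w$, a power of $3$. Fix a
colouring $\chi:W\to\{\omega,\omega^2\}$ whose colour classes have sizes
$(w+1)/2$ and $(w-1)/2$. Put $V=P\oplus W$ and write $\bar x$ for the
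component of $x\in V$ in $P$. Give the entry $(x,y,z)$ of $T(V)$ the
coefficients
\[
(\alpha,\beta,\gamma)=
\begin{cases}
\big(\lambda_\ell(\bar x),\lambda_\ell(\bar y),\lambda_\ell(\bar z)\big)
&\text{if $\{\bar x,\bar y,\bar z\}$ is a line $\ell$,}\\[2pt]
\big(1,\chi(y-x),\chi(y-x)^2\big)&\text{if $\bar x=\bar y=\bar z$.}
\end{cases}
\]
Exactly one case applies, and in the second case $y-x\in W$. Denote the
resulting extension by $H(W,M)$.

\begin{lemma}\label{l:count}
If $3\nmid m$, then $H(W,M)$ has order $n=9wm$ and has at least
$(97-w^{-2})\,n^3/1944$ subsquares of order $3$.
\end{lemma}

\begin{proof}
Let $\Sigma$ be a subsquare of order $3$ in $T(V)$. Write its rows, columns
and symbols as $x+iu$, $y+ju$ and $z+ku$, where $i,j,k\in\F_3$, $u\ne0$ and
$x+y+z=0$. Its entries are indexed by the triples with $i+j+k=0$, that is,
with $i,j,k$ all equal or all distinct. Let $a_i,b_j,c_k$ denote the values of
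a lift. We show that $\Sigma$ has at least $m^3$ lifts in each of three cases.

\smallskip
\emph{Case 1: $\bar u\ne0$ and $\bar y-\bar x\notin\langle\bar u\rangle$.}
The rows, columns and symbols of $\Sigma$ project onto three distinct parallel
lines of $P$. Hence every entry of $\Sigma$ has coefficients of the first kind.
Given a $K$-linear map $\phi:K^3\to M$, assign $\phi(h_p)$ to the row, column
or symbol that projects to $p$. By \eqref{e:hesse} this is a lift.

All nine points of $P$ occur, so the lift determines
$\phi(h_{(i,0)}-h_{(i,1)})=(\omega-1)\phi(e_{i+2})$ for each $i$. Since
$(\omega-1)^2=-3\omega$ and $3\nmid m$, it determines $\phi$. There are $m^3$
choices for $\phi$.

\smallskip
\emph{Case 2: $\bar u\ne0$ and $\bar y-\bar x\in\langle\bar u\rangle$.}
Choose the coset representatives so that $\bar x=\bar y=\bar z$. The points
$p_i=\bar x+i\bar u$ form a line $\ell$. The three entries with $i=j=k$ all
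have the same difference $y-x$. So the conditions for a lift are
\[
\lambda_\ell(p_i)a_i+\lambda_\ell(p_j)b_j+\lambda_\ell(p_k)c_k=0
\quad(\{i,j,k\}=\F_3),\qquad a_i+\theta b_i+\theta^2c_i=0\quad(i\in\F_3),
\]
where $\theta=\chi(y-x)$. In the unknowns $\lambda_\ell(p_i)a_i$,
$\lambda_\ell(p_i)b_i$ and $\lambda_\ell(p_i)c_i$, this is the system
\eqref{e:system}.

\smallskip
\emph{Case 3: $\bar u=0$, $\bar x=\bar y$, and $\chi$ is not constant on the
line $y-x+\langle u\rangle$ of $W$.}
One colour $\theta$ occurs exactly once on this line. Choose the
representatives so that it occurs at $y-x$. Then the coefficients are
$(1,\theta,\theta^2)$ when $i=j=k$, and $(1,\theta^2,\theta)$ otherwise. In
the unknowns $a_i$, $\theta^2b_i$ and $\theta c_i$, we obtain
\eqref{e:system} with $\theta^2$ in place of $\theta$.

\smallskip
It remains to count these subsquares. There are $4w$ subgroups
$\langle u\rangle$ with $\bar u\ne0$, and each gives $(3w)^2$ subsquares. So
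Cases 1 and 2 account for $36w^3$ subsquares.

There are $(w^2-1)/4$ unordered pairs of differently coloured points in $W$.
Each line on which $\chi$ is not constant contains exactly two such pairs, so
there are $(w^2-1)/8$ of these lines. A subsquare in Case 3 is specified by one
of these lines, one of $9$ values of $\bar x$, and one of $w/3$ cosets for its
rows. Altogether,
\[
N\big(H(W,M)\big)\ge\Big(36w^3+\tfrac38w(w^2-1)\Big)m^3
=\frac{(97-w^{-2})(9wm)^3}{1944}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}(\ref{i:all})]
We may assume that $n$ is large. Let $w$ be the power of $3$ with
$n^{3/11}\le w<3n^{3/11}$, and put $X=n/(9w)$. We approximate $X$ by the
greedy method used in \cite{BC} for sums of two squares.

Let $s\ge0$ be the largest even integer with $3s^2\le X-1$, so that
$1\le X-3s^2=O(X^{1/2})$. Let $r$ be the largest integer with
$r\equiv1\bmod6$ and $r^2\le X-3s^2$. Then $m=r^2+3s^2$ is coprime to $6$ and
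$0\le X-m=O(X^{1/4})$. The element $r+s(1+2\omega)=r+s\sqrt{-3}$ of $K$ has
norm $m$. Hence the quotient $M$ of $K$ by the ideal it generates has order
$m$.

Put $n_0=9wm$ and $t=n-n_0$. Then $0\le t=O(wX^{1/4})=O(n^{5/11})$, whereas
$m=\Theta(n^{8/11})$. So $t\le m$. The entries $(x,x,x)$ form a transversal of
$T(V)$. By Lemmas \ref{l:prolong} and \ref{l:count}, some latin square of order
$n$ has at least
\[
\frac{97-w^{-2}}{1944}\,n_0^3-tn_0^2
=\frac{97}{1944}\,n^3-O\big(n^3w^{-2}+tn^2\big)
=\frac{97}{1944}\,n^3-O(n^{27/11})
\]
subsquares of order $3$.
\end{proof}

\section{Nonexamples}\label{s:non}

Kinyon and Wanless \cite[Problems 1 and 2]{KW} asked whether a loop of exponent
$3$ can satisfy $(L_x^{-1}L_y)^3=1$ for all $x,y$ without being a van Rees
loop. They also asked whether this can happen when, in addition, $R_y^3=1$ for
all $y$. The answer to both questions is yes.

\begin{example}\label{ex:81}
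For $x,y\in\F_3^4$ put $\Delta=x_1y_2-x_2y_1$ and define
\[
xy=(x_1+y_1,\ x_2+y_2,\ x_3+y_3+x_1\Delta,\ x_4+y_4+x_3y_1+x_1^2\Delta).
\]
Either factor can be recovered from the product and the other factor, one
coordinate at a time. So this defines a loop $Q$ with neutral element $0$.

Write $\F_3^4=\F_3^2\times\F_3^2$. The maps $(v,v')\mapsto(v+u,v'+f(v))$, with
$u\in\F_3^2$ and $f$ affine, form a group that contains every $L_x$. This group
has exponent $3$, because $f(v)+f(v+u)+f(v+2u)=0$. Hence
$L_x^3=(L_x^{-1}L_y)^3=1$ for all $x,y$.

Next consider $x$, $R_y(x)$, $R_y^2(x)$ and $R_y^3(x)$. Each has the same value
of $\Delta$ when paired with $y$. Their third coordinates are
\[
x_3,\qquad x_3+y_3+x_1\Delta,\qquad x_3+2y_3+(2x_1+y_1)\Delta,\qquad x_3,
\]
and the first three of these sum to $y_1\Delta$. So $R_y^3$ increases the
fourth coordinate by
\[
3y_4+y_1^2\Delta+\Delta\sum_{i\in\F_3}(x_1+iy_1)^2=y_1^2\Delta+2y_1^2\Delta=0.
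\]
The first two coordinates are also restored, so $R_y^3=1$. Applying $L_x^3$ and
$R_x^3$ to $0$ shows that $Q$ has exponent $3$.

Finally, let $g=(1,0,0,0)$ and $h=(0,1,0,0)$. Then
\begin{align*}
R_g(x)&=(x_1+1,\ x_2,\ x_3-x_1x_2,\ x_4+x_3-x_1^2x_2),\\
R_h^{-1}(x)&=(x_1,\ x_2-1,\ x_3-x_1^2,\ x_4-x_1).
\end{align*}
Applying these two maps alternately gives
\[
0000\mapsto1000\mapsto1222\mapsto2202\mapsto2120\mapsto0101\mapsto0001.
\]
Thus $(R_h^{-1}R_g)^3\ne1$, and $Q$ is not a van Rees loop.
\end{example}

\begin{proof}[Proof of Theorem~\ref{t:main}(\ref{i:sharp})]
Let $Q$ be the loop in Example~\ref{ex:81}. Let $\pi$ be the proportion of all
triples $(x,y,z)\in Q^3$, including those with $x=y$, for which
$(R_x^{-1}R_y)^3(z)=z$. Then $\pi<1$, and the corresponding proportion for the
direct power $Q^k$ is $\pi^k$. So $Q^k$ has exponent $3$, has $\delta_r=0$ and
has $\delta_c\ge1-\pi^k$. By part~(\ref{i:ineq}) it has $\delta=\delta_c$.
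These loops and their transposes attain equality throughout
part~(\ref{i:ineq}), with nonzero defect.
\end{proof}

\section{van Rees' conjecture}\label{s:vR}

Every van Rees loop satisfies $L_x^3=1$. This identity alone does not force the
order to be a power of $3$, since \cite{KW} contains an example of order $15$.
However, it does so under a mild solvability hypothesis. Recall that a finite
group is \emph{$3$-solvable} if each composition factor has order $3$ or order
coprime to $3$.

\begin{theorem}\label{t:solv}
Let $Q$ be a loop in which $L_x^3=1$ for all $x$. If the left multiplication
group $G=\langle L_x:x\in Q\rangle$ is $3$-solvable, then $|Q|$ is a power of
$3$. In particular, van Rees' conjecture holds for loops with solvable
multiplication group.
\end{theorem}

\begin{proof}
We use induction on $n=|Q|$, and may assume $n>1$. Choose a system of $k>1$
blocks of $G$, possibly singletons, on which $G$ acts primitively. Let $B_0$ be
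the block containing $\id$. For $x\in B_0$ we have $L_x(\id)\in B_0$, so $L_x$
stabilises $B_0$. Thus $B_0$ is a subloop. Its left multiplication group is a
quotient of a subgroup of $G$, so $|B_0|$ is a power of $3$ by induction.

If $B$ is a block and $b\in B$, then $L_x$ stabilises $B$ exactly when
$xb\in B$. This happens for $|B|$ values of $x$. Hence there are exactly $n$
pairs $(x,B)$ with $L_x(B)=B$. If $3\nmid k$, then every $L_x$ stabilises at
least one block, and $L_\id$ stabilises all $k$. That gives more than $n$
pairs. So $3\mid k$.

A minimal normal subgroup of the primitive group induced on the blocks is
transitive, so its order is divisible by $k$, and hence by $3$. By
$3$-solvability it is a $3$-group. Therefore $k$ and $n=k|B_0|$ are powers of
$3$.
\end{proof}

Our construction also limits any approximate form of the conjecture. In the
proof of Lemma~\ref{l:count}, a subsquare $\Sigma$ outside the three cases has
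the same coefficients at all nine entries. It therefore has $m^2$ lifts in
which $a_i$, $b_j$ and $c_k$ are constant. Since $T(V)$ has defect $0$, it
follows that, for fixed $M$ with $3\nmid m$,
\[
\delta\big(H(W,M)\big)\le\frac{11}{108}\Big(1-\frac1m\Big)+o(1)
\qquad\text{as }w\to\infty.
\]
Taking $M=K/2K$ gives squares of order $4\cdot3^k$ with defect at most
$11/144+o(1)$.

We have not resolved the following question. The quantity in it lies between
$97/1944$ and $1/18$.

\begin{problem}
Let $\zeta(n,3)$ be the maximum of $N(L)$ over latin squares of order $n$.
What is $\liminf_{n\to\infty}\zeta(n,3)/n^3$? In particular, is the van Rees
bound asymptotically attained in all orders?
\end{problem}

\section{Other primes}\label{s:primes}

Let $C(n,p)$ be the largest number of cyclic subsquares of prime order $p$ in a
latin square of order $n$. It is shown in \cite{BCW} that
$C(n,p)=\Theta(n^3)$. We determine the constant to within a factor of
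$1-p^{-2}$. In place of the Hesse configuration we use three cosets on a cubic
curve, a well known way of realising the table of an abelian group in a
projective plane (see, for example, \cite{Yuz}).

\begin{theorem}\label{t:primes}
For each fixed prime $p$, as $n\to\infty$,
\[
\big(1-p^{-2}-o(1)\big)\frac{n^3}{p^2(p-1)}\le C(n,p)\le
\frac{n^2(n-1)}{p^2(p-1)}.
\]
\end{theorem}

\begin{proof}
The upper bound is immediate from \eqref{e:cell}.

For the lower bound, let $\ell\ne p$ be an odd prime and let $E$ be a
nonsingular Weierstrass cubic over $\overline{\F}_\ell$. We use the following
facts \cite[Chapter~III]{Sil}. The points of $E$ form an infinite abelian
group. Three distinct points sum to zero if and only if they are collinear. The
$k$-torsion subgroup is finite for every $k\ge1$, and for $k=p$ it is
isomorphic to $V=\Z_p^2$.

Identify $V$ with the $p$-torsion subgroup and choose $A\in E$ with
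$2A\notin V$. Then the cosets $A+V$, $V$ and $-A+V$ are disjoint. Their points
are defined over some finite field $F$. For $x,y,z\in V$, choose vectors
$r_x,c_y,s_z\in F^3$ representing the points $A+x$, $y$ and $-A+z$. When
$x+y+z=0$ these points are distinct and collinear, so
\begin{equation}\label{e:cubic}
\alpha r_x+\beta c_y+\gamma s_z=0
\end{equation}
for some nonzero $\alpha,\beta,\gamma\in F$. A subsquare of order $p$ in
$T(V)$ involves $3p>3$ points of the cubic. These cannot all lie on a line, so
their vectors span $F^3$.

Carry this out for two different primes $\ell$, obtaining fields $F_1$ and
$F_2$. Combining the two sets of data gives vectors in $K^3$ and units of $K$
that satisfy \eqref{e:cubic}, where now $K=F_1\times F_2$. Use these units as
the coefficients of an extension of $T(V)$ by $M=F_1^i\times F_2^j$, and put
$m=|M|$.

Each $K$-linear map $\phi:K^3\to M$ gives a lift of every subsquare of order
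$p$, with values $\phi(r_x)$, $\phi(c_y)$ and $\phi(s_z)$. By the spanning
property, the $m^3$ choices of $\phi$ give different lifts. As $T(V)$ has
$(p+1)p^2$ subsquares of order $p$, the extension has at least
\[
(p+1)p^2m^3=(1-p^{-2})\frac{(p^2m)^3}{p^2(p-1)}
\]
cyclic subsquares of order $p$.

The ratio $\log|F_2|/\log|F_1|$ is irrational. So for every $\eta>0$ there is
a $J$ such that the numbers $j\log|F_2|$ with $0\le j\le J$ meet every
interval of length $\eta$ modulo $\log|F_1|$. Consequently we can choose
$i,j\ge0$, depending on $n$, so that $0\le n-p^2m=o(n)$.

The order $m$ is odd. Identifying $V$ with $\F_{p^2}$ and choosing
$\xi\notin\F_p$, we see that the entries $(x,\xi x,-(1+\xi)x)$ form a
transversal of $T(V)$. Now apply Lemma~\ref{l:prolong} with $t=n-p^2m$.
\end{proof}

For $p=2$ the lower bound in Theorem~\ref{t:primes} is $(3/16-o(1))n^3$,
compared with $n^3/8-O(n^2)$ in \cite{BCW}. For $p=3$ it gives the proportion
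$8/9=96/108$. The additional $1/108$ in Theorem~\ref{t:main} comes from Case~3
of Lemma~\ref{l:count}.

\begin{thebibliography}{9}

\bibitem{BC} R.~P. Bambah and S.~Chowla, On numbers which can be expressed as a
sum of two squares, \emph{Proc. Nat. Inst. Sci. India} \textbf{13} (1947),
101--103.

\bibitem{BCW} J.~M. Browning, P.~J. Cameron and I.~M. Wanless, Bounds on the
number of small Latin subsquares, \emph{J. Combin. Theory Ser. A} \textbf{124}
(2014), 41--56.

\bibitem{Bruck} R.~H. Bruck, \emph{A Survey of Binary Systems}, Springer, 1958.

\bibitem{DK} J.~D\'enes and A.~D. Keedwell, \emph{Latin Squares and their
Applications}, Akad\'emiai Kiad\'o, 1974.

\bibitem{KW} M.~Kinyon and I.~M. Wanless, Loops with exponent three in all
isotopes, \emph{Internat. J. Algebra Comput.} \textbf{25} (2015), 1159--1177;
arXiv:1103.0054.

\bibitem{Laf} T.~J. Laffey, The number of solutions of $x^p=1$ in a finite
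group, \emph{Math. Proc. Cambridge Philos. Soc.} \textbf{80} (1976), 229--231.

\bibitem{vR} G.~H.~J. van Rees, Subsquares and transversals in Latin squares,
\emph{Ars Combin.} \textbf{29B} (1990), 193--204.

\bibitem{Sil} J.~H. Silverman, \emph{The Arithmetic of Elliptic Curves},
2nd ed., Springer, 2009.

\bibitem{Yuz} S.~Yuzvinsky, Realization of finite abelian groups by nets in
$\mathbb{P}^2$, \emph{Compos. Math.} \textbf{140} (2004), 1614--1624.

\end{thebibliography}

\end{document}
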